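\documentclass[notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Neutrino clusters beyond the degenerate limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light scalar boson $\phi$ with a Yukawa coupling $y$ to neutrinos can hold
many of them in a static cluster. Two limits on such clusters have been found
numerically for spheres of degenerate gas: a minimal strength
$S=(ym_\nu/m_\phi)^2\approx70$ and a maximal density $\sim10^9$~cm$^{-3}$.
The gas is collisionless, however, and need not be degenerate or isotropic.
We consider all static solutions allowed by the Pauli principle and prove that
(i) none exists for $S\le52.52$, whatever its shape and momentum distribution;
(ii) smooth spherical shells exist for every $S\ge52.59$, which locates the
threshold to $0.14\%$ and places it below the value $64.5$ needed to bind
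uniform degenerate matter;
(iii) there is no maximal density: for each $S\ge52.59$ the density can exceed
any given value throughout a layer of any given thickness;
(iv) the particle number and radius of every static cluster obey
$Ny^3>5.2\cdot10^4S^{-3/2}$ and $Rym_\nu>15.8\,(1-52.52/S)^{-1/2}$, and its
mean neutrino energy is below $3m_\nu/2$.
The dynamical stability and the formation of the shells are not established.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Long-range forces that act only on neutrinos are weakly constrained, and their
cosmological effects are under active
study~\cite{Esteban,Kaplan,Dvornikov}. If such a force is attractive, it can
gather neutrinos into clusters. This paper asks how weak the force can be, and
how dense the clusters can become.

The subject goes back to Markov's neutrino stars, which are bound by
gravity~\cite{Markov}. Stephenson, Goldman and McKellar~\cite{SGM} replaced
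gravity by the exchange of a scalar of mass $m_\phi$ and coupling $y$. For one
neutrino state the problem is controlled by the strength
\begin{equation}
S\equiv\frac{y^2m_\nu^2}{m_\phi^2}.
\end{equation}
They found that uniform degenerate matter is bound for $S/2\pi^2\gtrsim3.3$.
The more precise value $3.27$ quoted in~\cite{SX} corresponds to
$S>S_c\approx64.5$. They also noticed that the energy per particle of uniform
matter keeps a local minimum, lying above $m_\nu$, down to
$S/2\pi^2\approx2.67$. The same equations describe dark matter
nuggets~\cite{WZ,GLZ}, for which the same binding threshold was
obtained~\cite{GLZ}.

Smirnov and Xu~\cite{SX} studied finite clusters systematically. Solving the
equations for static degenerate spheres numerically, they arrived at
\begin{equation}
S\gtrsim70,\qquad
n\lesssim1.5\cdot10^9\ {\rm cm}^{-3}
\left(\frac{m_\nu}{0.1\ {\rm eV}}\right)^3 ,
\label{eq:old}
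\end{equation}
and at a minimal particle number and a minimal radius for each $S$. Their
maximal density has since served as a benchmark for relic neutrino
searches~\cite{Brdar,Bondarenko}. The instability of the relic background that
may produce clusters is treated in~\cite{Afshordi,Esteban,Kaplan}.

The equilibria in~\cite{SGM,SX,WZ,GLZ} all have isotropic momentum
distributions. For allowed values of $y$, collisions and cooling by $\phi$
emission are negligible~\cite{SX,Esteban}, so nothing enforces isotropy or
degeneracy. Here we drop both assumptions and keep only the Pauli principle.
The threshold for static clusters then becomes
\begin{equation}
52.52\le S_{\min}\le52.59 ,
\label{eq:main}
\end{equation}
and the density has no upper limit. A minimal particle number and a minimal
radius survive, and we derive explicit bounds on both. The
number~\eqref{eq:main} is close to the point at which the local minimum
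of~\cite{SGM} disappears. That observation concerns infinite degenerate matter,
which for $S<S_c$ would evaporate through any boundary. It neither supplies a
finite cluster nor excludes other distributions.

Several tools are borrowed. Virial identities are standard for
solitons~\cite{Derrick} and were applied to a collisionless gas with a massless
scalar in~\cite{Calogero}. Recovering a distribution from a prescribed
potential by Abel inversion is the method of~\cite{Eddington,BGK}. Solutions
that concentrate on large spheres were studied for elliptic equations
in~\cite{AMN}, and hollow collisionless equilibria are known in
gravity~\cite{Rein,Merafina}.

Section~\ref{sec:eq} sets up the equations. Section~\ref{sec:bounds} derives
the bounds that hold for all clusters, and Sec.~\ref{sec:shells} constructs the
shells. Numerical values and limitations are discussed in
Sec.~\ref{sec:impl}, and Sec.~\ref{sec:concl} collects the results. Three
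technical steps are given in the appendices.

\section{Equations for collisionless neutrinos\label{sec:eq}}

We use the mean-field model of~\cite{SGM,SX}: a free massive classical scalar,
the interaction $-y\phi\bar\nu\nu$, and no gravity. Energies and momenta are
measured in units of $m_\nu$, densities in units of $m_\nu^3$, and lengths in
units of $1/m_\phi$. Define
\begin{equation}
u=-\frac{y\phi}{m_\nu},\qquad M=1-u,\qquad E=\sqrt{p^2+M^2},\qquad
\int_p\equiv\int\frac{d^3p}{(2\pi)^3},
\end{equation}
so that $M$ is the effective neutrino mass. For a distribution
$f(\mathbf x,\mathbf p)$, the number density, the effective density and the
mean pressure are
\begin{equation}
n=\int_pf,\qquad \tilde n=\int_p\frac MEf,\qquad P=\int_p\frac{p^2}{3E}f .
\end{equation}
A time-independent state obeys the Vlasov equation and the field equation,
\begin{equation}
\frac{\mathbf p}{E}\cdot\nabla_xf+\frac ME\,\nabla u\cdot\nabla_pf=0,
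\qquad
(-\nabla^2+1)u=S\tilde n .
\label{eq:eom}
\end{equation}

By a \emph{static cluster} we mean a solution of~\eqref{eq:eom} with
$0\le f\le1$ and $u\in C^2$, for which
\begin{equation}
{\cal N}=\int n\,d^3x>0,\qquad \int\! d^3x\!\int_pEf,\qquad
G=\int|\nabla u|^2d^3x,\qquad V=\int u^2d^3x
\end{equation}
are finite. The Vlasov equation may hold in the sense of distributions, so the
degenerate spheres of~\cite{SX} are included. No symmetry is assumed, and
steady currents are allowed. The number of neutrinos is
$N=S^{3/2}y^{-3}{\cal N}$. We count one neutrino state, as in~\cite{SX}, until
Sec.~\ref{sec:impl}.

Equations~\eqref{eq:eom} make the stress tensor
\begin{equation}
T_{ij}=S\int_p\frac{p_ip_j}{E}f+\partial_iu\,\partial_ju
-\frac12\delta_{ij}\left(|\nabla u|^2+u^2\right)
\label{eq:T}
\end{equation}
divergence free. As shown in Appendix~\ref{app:vir}, every static cluster has
$0\le u\le1$ and $G>0$, and satisfies
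\begin{equation}
3S\int P\,d^3x=\frac12G+\frac32V,\qquad S\int u\tilde n\,d^3x=G+V .
\label{eq:vir}
\end{equation}

\section{Bounds for arbitrary clusters\label{sec:bounds}}

\subsection{Minimal strength of interaction}

For any constant $c>0$, the identities~\eqref{eq:vir} combine into
\begin{equation}
\left(c-\tfrac12\right)G+\left(c-\tfrac32\right)V
=S\int d^3x\int_p\frac{c\,uM-p^2}{E}\,f .
\label{eq:comb}
\end{equation}
Since $0\le f\le1$, the momentum integral is largest when the ball
$p^2<c\,uM$ is full and all other states are empty. With $t=u/M$ this gives
\begin{equation}
\int_p\frac{c\,uM-p^2}{E}\,f\le h(t)\,u^2,\qquad
h(t)=\frac{c^{5/2}}{2\pi^2}\frac{\sqrt t}{(1+t)^2}J(ct),\qquad
J(\zeta)=\int_0^1\frac{z^2(1-z^2)}{\sqrt{1+\zeta z^2}}\,dz .
\label{eq:h}
\end{equation}
Where $uM\le0$ the momentum integral is not positive. We take $c=2.56$, for
which Appendix~\ref{app:h} shows that
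\begin{equation}
h(t)<0.020182<\frac{1.06}{S_0}\quad\text{for all }t>0,\qquad S_0\equiv52.52 .
\label{eq:hmax}
\end{equation}
If $\Omega$ is any region that contains all the neutrinos, then
Eq.~\eqref{eq:comb} yields
\begin{equation}
2.06\,G+1.06\,V\le1.06\,\frac S{S_0}\int_\Omega u^2d^3x .
\label{eq:key}
\end{equation}
The last integral is at most $V$, and $G>0$. Therefore
\emph{no static cluster exists for $S\le52.52$.}

\subsection{Minimal radius and minimal number of neutrinos}

Let $\Omega$ be a ball of radius $R$. A square well of this radius and of depth
$(\pi/2R)^2$ has no level of negative energy, so
$G\ge(\pi/2R)^2\int_\Omega u^2d^3x$. Equation~\eqref{eq:key} then gives
$R^2\ge251.8/(S-S_0)$. In physical units,
\begin{equation}
R>\frac{15.8}{y\,m_\nu}\left(1-\frac{52.52}{S}\right)^{-1/2}.
\label{eq:Rmin}
\end{equation}

To bound $N$, note that $\tilde f=Mf/E$ also lies between $0$ and $1$, and that
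$\int_p\tilde f=\tilde n$. Among such functions a filled ball has the smallest
second moment. Hence
\begin{equation}
3P\ge3MP=\int_pp^2\tilde f\ge\frac35(6\pi^2)^{2/3}\,\tilde n^{5/3}.
\label{eq:pauli}
\end{equation}
Next we solve the field equation by Fourier transformation and insert the
result into the first identity~\eqref{eq:vir}. With
$r=|\mathbf x-\mathbf x'|$,
\begin{equation}
3\int P\,d^3x=\frac S{8\pi}\iint\frac{(1+r)e^{-r}}{r}\,
\tilde n(\mathbf x)\tilde n(\mathbf x')
\le\frac{0.84\,S}{8\pi}\iint
\frac{\tilde n(\mathbf x)\tilde n(\mathbf x')}{r^2},
\label{eq:kernel}
\end{equation}
because the maximum of $r(1+r)e^{-r}$, reached at $r=(1+\sqrt5)/2$, is below
$0.84$. Lieb's sharp Hardy--Littlewood--Sobolev inequality~\cite{Lieb} bounds
the last double integral by $(4\pi^4)^{1/3}(\int\tilde n^{3/2})^{4/3}$.
H\"older's inequality and $\tilde n\le n$ give
$(\int\tilde n^{3/2})^{4/3}\le{\cal N}^{1/3}\int\tilde n^{5/3}$.
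Comparing with~\eqref{eq:pauli} and cancelling $\int\tilde n^{5/3}$, we obtain
${\cal N}\ge\frac{243}{125}\,[8\pi/(0.84\,S)]^3$, that is,
\begin{equation}
Ny^3>5.2\cdot10^4\,S^{-3/2}.
\label{eq:Nmin}
\end{equation}

\subsection{Mean energy and typical density}

By~\eqref{eq:vir}, $3\int P<\frac32\int u\tilde n$. Since
$\int_pEf=3P+M\tilde n$, it follows that
\begin{equation}
\int d^3x\int_pEf<\int\left(\tfrac32u+M\right)\tilde n\,d^3x
\le\tfrac32\,{\cal N}.
\label{eq:meanE}
\end{equation}
The mean neutrino energy is thus below $3m_\nu/2$. Write
$p_F\equiv(6\pi^2n)^{1/3}$, whether or not the gas is degenerate. The Pauli
principle gives $\int_pEf\ge\frac34p_Fn$, so the average of $p_F$ over all
neutrinos obeys
\begin{equation}
\langle p_F\rangle<2m_\nu .
\label{eq:meanp}
\end{equation}
In particular, the fraction of neutrinos located where $n>Km_\nu^3/6\pi^2$ is
less than $2K^{-1/3}$.

\subsection{Isotropic clusters\label{sec:iso}}

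Let $P_1(M)=\int_p\max(1-E,0)$. Integration by parts shows that this is the
pressure of a Fermi sea filled up to $E=1$. Uniform matter can have an energy
per particle below $m_\nu$ exactly when $u^2/2S<P_1$ for some $u$. The binding
threshold of~\cite{SGM,GLZ} is therefore
\begin{equation}
S_c=\min_{0<u\le1}\frac{u^2}{2P_1(1-u)}\approx64.5 .
\end{equation}

Suppose that a cluster has no neutrinos with $E>1$. This holds whenever $f$ is
a function of $E$ alone, since $N$ would otherwise be infinite. Then
$P\le P_1$, while~\eqref{eq:vir} gives $\int(SP-u^2/2)\,d^3x=G/6>0$.
Consequently $S>S_c$. Moreover $p\le1$, so $n\le m_\nu^3/6\pi^2$. This explains
both limits in~\eqref{eq:old}. To go substantially beyond them, a cluster must
trap neutrinos with energies above $m_\nu$.

\section{Neutrino shells\label{sec:shells}}

\subsection{Qualitative estimation}

This subsection only motivates the construction. The bound~\eqref{eq:hmax} is
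nearly saturated by a Fermi ball with $M=0.8$ and $p_F=0.64$. Its Fermi energy
is $1.025$, so an isotropic sphere of this matter would leak.

In a flat layer, however, a neutrino escapes only if its momentum normal to the
layer exceeds $\sqrt{1-M^2}=0.6$. All other neutrinos are totally reflected.
The escaping states make up just $0.6\%$ of the Fermi ball, so removing them
should cost little. A flat layer can in turn be closed into a large sphere if
its tension vanishes. We now carry this out exactly.

\subsection{Flat layers}

Let $u$ depend on a single coordinate $x$. Then $E$ and
$\epsilon\equiv p_x^2+M^2$ are conserved along trajectories, so any
$f=F(\epsilon,E)$ solves the Vlasov equation. Neutrinos with $\epsilon<1$ are
trapped. The tangential momentum satisfies $p_t^2=E^2-\epsilon$, and for any
quantity $A(\epsilon,E)$
\begin{equation}
\int_p\frac AEf=\frac1{4\pi^2}\int_{M^2}^\infty
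\frac{d\epsilon}{\sqrt{\epsilon-M^2}}\int_{\sqrt\epsilon}^\infty dE\,A\,F .
\label{eq:measure}
\end{equation}
The choices $A=M$, $A=E$ and $A=(E^2-\epsilon)/2$ give $\tilde n$, $n$ and the
tangential pressure $P_t$.

The source $\tilde n$ depends on $F$ only through the width
$\Delta(\epsilon)=\int F\,dE$ of the occupied energy band. Moving the band to
higher energies raises $n$ and $P_t$ but leaves the field unchanged.

We can also prescribe the source. To obtain $S\tilde n=s(u)$, where $s$
vanishes for $u\le0$, set
\begin{equation}
q(z)=\frac{s(1-\sqrt z)}{S\sqrt z},\qquad
\Delta(\epsilon)=-4\pi\int_\epsilon^\infty\frac{q'(z)\,dz}{\sqrt{z-\epsilon}} .
\label{eq:abel}
\end{equation}
Substitution into~\eqref{eq:measure} returns $\tilde n=Mq(M^2)=s/S$, because
$\int_a^z[(z-\epsilon)(\epsilon-a)]^{-1/2}d\epsilon=\pi$. We shall also use
\begin{equation}
-q'(M^2)=\frac{Ms'(u)+s(u)}{2SM^3}.
\label{eq:qprime}
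\end{equation}

Consider first the limiting choice $s(u)=u$ for $u>0$. Then
$-q'=1/(2Sz^{3/2})$ for $z<1$, and
\begin{equation}
\Delta_0(\epsilon)=\beta\,\frac{\sqrt{1-\epsilon}}{\epsilon},\qquad
\beta\equiv\frac{4\pi}{S}.
\label{eq:D0}
\end{equation}
If the lowest band $\sqrt\epsilon<E<\sqrt\epsilon+\Delta_0$ is filled, the
tangential pressure is
\begin{equation}
P_t^0(u)=\frac1{8\pi^2}\int_{M^2}^1\frac{d\epsilon}{\sqrt{\epsilon-M^2}}
\left(\sqrt\epsilon\,\Delta_0^2+\frac13\Delta_0^3\right).
\label{eq:Pt0}
\end{equation}
According to~\eqref{eq:T}, a region of constant $u$ is under tension if
$SP_t^0<u^2/2$. The integrals are elementary (Appendix~\ref{app:int}), and at
$u=1/5$ this condition reads
\begin{equation}
\left(\frac{15}8-2\ln2\right)\beta+\frac{405\pi}{8192}\,\beta^2<\frac\pi{25}.
\label{eq:cond}
\end{equation}
For $S=52.59$ the two sides equal $0.125644$ and $0.125664$. The left side
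decreases with $S$, so~\eqref{eq:cond} holds for all $S\ge52.59$.

\subsection{Layers of finite thickness and high density\label{sec:layer}}

Fix $S\ge52.59$, a density $n_*$ and a thickness $\ell$. We build a layer with
a central core and, on each side of it, a long plateau at $u\approx1/5$. The
plateaus supply a large tension. It will be cancelled by fast tangential motion
in the core, and this makes the core dense.

\emph{The field.} The profile contains two parameters, $0<u_0<1/20$ and
$0<\delta\le1$. Choose a smooth function $\psi$ with $\psi=u^2/2$ for
$u\le u_0$, with $0\le\psi''\le1$ everywhere, and with $\psi''=0$ for
$u\ge2u_0$. On $(0,1]$ both $\psi$ and $\psi'$ lie in $(0,2u_0]$. Let
$\theta(u)$ be a fixed smooth step that falls from $1$ at $u\le1/10$ to $0$ at
$u\ge1/6$. Define
\begin{equation}
W(u)=\psi(u)\left\{\theta+(1-\theta)
\left[\left(u-\tfrac15\right)^2+\delta\right]\left(\tfrac25-u\right)\right\},
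\qquad s(u)=u-W'(u).
\label{eq:W}
\end{equation}
The function $W$ equals $u^2/2$ for $u\le u_0$, is positive on $(0,2/5)$, and
has a simple zero at $2/5$. The field equation $U''=U-s(U)=W'(U)$ therefore has
an even solution with
\begin{equation}
U(0)=\tfrac25,\qquad U'^2=2W(U),\qquad
U\propto e^{-|x|}\ \text{ where }U\le u_0 .
\end{equation}

Let $0<\eta<1/2$ be a small number, to be fixed below. For $u\le1/10$ we have
$W''=\psi''$. On $[1/10,1]$ we have $|W''|\le Cu_0$, with $C$ independent of
$u_0$ and $\delta$. Hence for small enough $u_0$, uniformly in $\delta$,
\begin{equation}
0\le s'\le1+\eta,\quad 0\le s\le(1+\eta)u\ \ \text{on }[0,1],\qquad
s'\ge\tfrac12\ \ \text{on }[\tfrac1{10},1].
\label{eq:s}
\end{equation}
We call the region $U\ge1/3$ the core. There $|U'|\le\sqrt{u_0}$, so the core
is at least $2/(15\sqrt{u_0})$ thick. We take $u_0$ so small that this exceeds
$\ell$.

\emph{The distribution.} The width $\Delta$ given by~\eqref{eq:abel} is smooth
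for $\epsilon>0$ and vanishes for $\epsilon\ge(1-u_0)^2$.
Equations~\eqref{eq:qprime} and~\eqref{eq:s} give
$0\le-q'\le(1+\eta)/(2Sz^{3/2})$, and $-q'\ge1/(4S)$ for $z\le0.81$. Thus
\begin{equation}
0\le\Delta\le(1+\eta)\Delta_0,\qquad
\Delta\ge\frac{2\pi}{S}\sqrt{0.81-\epsilon}>\frac3S
\quad\text{for }\epsilon\le0.49 .
\label{eq:Dbounds}
\end{equation}

We need three more smooth monotonic steps. The step $H$ rises from $0$ to $1$
on $[0,\eta]$, the step $b(\epsilon)$ falls from $1$ to $0$ on $[0.49,9/16]$,
and the step $\kappa(\epsilon)$ rises from $0$ to $1$ on $[1/8,1/4]$. For
$\lambda\ge0$ set
\begin{equation}
F_\lambda(\epsilon,E)=\kappa(\epsilon)\left[
H\!\left(E-\sqrt\epsilon-\lambda b\right)
-H\!\left(E-\sqrt\epsilon-\lambda b-\Delta\right)\right].
\label{eq:F}
\end{equation}
This function is smooth, has compact support, and satisfies
$0\le F_\lambda\le1$. The factor $\kappa$ plays no role for $u\le1/2$. The
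bracket is an average, with weight $H'(\xi)$, of filled bands of width $\Delta$
that start at $\sqrt\epsilon+\lambda b+\xi$, where $0\le\xi\le\eta$. Its
integral over $E$ is $\Delta$. Hence $(F_\lambda,U)$ is an exact planar
solution of~\eqref{eq:eom} for every $\lambda$.

In the core $M^2\le4/9$, and all neutrinos with $\epsilon\le0.49$ have
$E\ge\lambda$. Equations~\eqref{eq:measure} and~\eqref{eq:Dbounds} give there
\begin{equation}
n\ge\frac{\lambda}{4\pi^2}\cdot\frac3S\cdot2\sqrt{0.49-\tfrac49}
>\frac{\lambda}{32S}.
\label{eq:ncore}
\end{equation}

\emph{The tension.} The tension of the layer is minus the integral of the
tangential stress $T_t=SP_t-(U'^2+U^2)/2$:
\begin{equation}
\tau(\lambda)=-\int_{-\infty}^{\infty}T_t\,dx
=2\int_0^{2/5}\frac{W+u^2/2-SP_t}{\sqrt{2W}}\,du .
\label{eq:tau}
\end{equation}

Take first $\lambda=0$. By~\eqref{eq:Dbounds}, $P_t$ is at most the pressure
$P_t^\eta(u)$ of a filled band of width $(1+\eta)\Delta_0$ that starts at
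$\sqrt\epsilon+\eta$. This upper bound does not depend on $u_0$ or $\delta$. It
is continuous in $(u,\eta)$ and reduces to~\eqref{eq:Pt0} at $\eta=0$. By the
strict inequality~\eqref{eq:cond}, we can fix $\eta$ and an interval
$I\subset(1/6,1/4)$ around $1/5$ on which $u^2/2-SP_t^\eta$ exceeds a positive
constant. We then fix $u_0$ as required above.

Now let $\delta\to0$. On $I$ we have $W\le(u-\frac15)^2+\delta$, so the
contribution of $I$ to~\eqref{eq:tau} grows at least like $\ln(1/\delta)$. The
remainder is bounded below uniformly in $\delta$, because $P_t$ is bounded and
vanishes for $u\le u_0$, while $\int du/\sqrt W$ over $[u_0,2/5]\setminus I$
stays bounded. Therefore $\tau(0)\to+\infty$.

The shift by $\lambda b$ increases $\int(E^2-\epsilon)\,dE$ over a band by
$\Delta\,[\lambda^2b^2+\lambda b\,(2\sqrt\epsilon+2\xi+\Delta)]$. Hence
\begin{equation}
\tau(\lambda)=\tau(0)-a_1\lambda-a_2\lambda^2,\qquad a_1,a_2>0 .
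\end{equation}
The shifted neutrinos have $\epsilon<9/16$ and stay in the region $U>1/4$. The
thickness of this region remains bounded as $\delta\to0$, and so do $a_1$ and
$a_2$.

Put $\lambda_1=32Sn_*$. We fix $\delta$ small enough, and then
$\lambda_2>\lambda_1$ large enough, that
\begin{equation}
\tau(\lambda_1)>0>\tau(\lambda_2).
\label{eq:sign}
\end{equation}
By~\eqref{eq:ncore}, the density in the core exceeds $n_*$ for all
$\lambda\in[\lambda_1,\lambda_2]$.

\subsection{Closing the layer into a sphere}

Choose $X>0$ with $U_X\equiv U(X)<u_0$, and let $r_\pm=R\pm X$ with $R$ large.
In a spherical field both $E$ and $L=rp_t$ are conserved, so
\begin{equation}
f=F_\lambda\!\left(E^2-\frac{L^2}{R^2},\,E\right),\qquad r_-\le r\le r_+,
\label{eq:fsph}
\end{equation}
solves the Vlasov equation there. With $x=r-R$ the field equation becomes
\begin{equation}
u''+\frac{2u'}{R+x}=u-\sigma\!\left(u,1+\frac xR,\lambda\right),\qquad
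\sigma(u,\rho,\lambda)=S\int_p\frac ME\,F_\lambda(E^2-\rho^2p_t^2,E).
\label{eq:ode}
\end{equation}
The function $\sigma$ is smooth, since $E$ is bounded above and away from zero
on the support of $F_\lambda$. Also $\sigma(u,1,\lambda)=s(u)$ for $u\le1/2$.

The cavity $r<r_-$ is left empty, so that $u\propto\sinh r/r$ in it.
Accordingly we integrate~\eqref{eq:ode} from the data
\begin{equation}
u(r_-)=U_X,\qquad u'(r_-)=\left(\coth r_--\frac1{r_-}\right)U_X .
\label{eq:data}
\end{equation}
As $R\to\infty$, the equation and the data tend to those of the flat layer.
Solutions of ordinary differential equations depend continuously on both.
Hence, for large $R$, the solution exists on $|x|\le X$, and
$(u,u')\to(U,U')$ uniformly in $x$ and in $\lambda\in[\lambda_1,\lambda_2]$.

Near $r_\pm$, for the bounded momenta that can contribute
to~\eqref{eq:fsph},
\begin{equation}
E^2-\frac{L^2}{R^2}=p_r^2+M^2+p_t^2\left(1-\frac{r^2}{R^2}\right)
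\ge M^2-O(1/R)>(1-u_0)^2 .
\end{equation}
So $f$ vanishes near both edges. Extended by zero, it is a smooth solution of
the Vlasov equation in all of space.

It remains to match $u$ to the decaying solution $e^{-r}/r$ at $r_+$. For large
$R$ we have $u'<0<u$ at that point, so the matching condition is $Q=0$, where
\begin{equation}
Q(\lambda,R)\equiv\frac R2
\left[u'^2-\left(1+\frac1{r}\right)^2u^2\right]_{r=r_+}.
\end{equation}
In spherical symmetry, conservation of the stress tensor reads
$(r^2T_r)'=2rT_t$, where $T_r$ is the radial stress. At the edges
$T_r=(u'^2-u^2)/2$, and the data~\eqref{eq:data} give $RT_r(r_-)\to-U_X^2$.
Integrating across the shell, we find
\begin{equation}
RT_r(r_+)\to-U_X^2+2\int_{-X}^XT_t\,dx ,
\end{equation}
with $T_t$ evaluated on the flat layer. The definition of $Q$ gives
$Q-RT_r(r_+)\to-U_X^2$. Finally, the flat layer has $T_t=-U^2$ for $|x|>X$, and
these two tails together contribute $-U_X^2$ to $\int T_t\,dx$. Collecting the
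terms,
\begin{equation}
\lim_{R\to\infty}Q(\lambda,R)=2\int_{-\infty}^\infty T_t\,dx=-2\tau(\lambda).
\end{equation}

By~\eqref{eq:sign}, for every large $R$ the continuous function $Q(\cdot,R)$
changes sign on $[\lambda_1,\lambda_2]$ and so has a zero. That value of
$\lambda$ gives an exact solution of~\eqref{eq:eom}. Its density approaches
that of the flat layer uniformly, so it exceeds $n_*$ in the core. We have
proved the following statement.

\emph{Let $S\ge52.59$, and let $n_*$ and $\ell$ be any positive numbers. For
all sufficiently large $R$ there is a smooth, spherically symmetric static
cluster with $0\le f\le1$ whose neutrinos occupy a shell around $r=R$. Its
density exceeds $n_*$ throughout a layer of thickness at least $\ell$.}

Together with~\eqref{eq:key}, this establishes Eq.~\eqref{eq:main}.

\section{Implications for neutrino clusters\label{sec:impl}}

\subsection{Clusters for given $y$ and $m_\phi$}

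The heaviest mediator that can support a static cluster has
\begin{equation}
m_\phi^{\max}=0.138\,y\,m_\nu=1.38\cdot10^{-9}\ {\rm eV}
\left(\frac{y}{10^{-7}}\right)\left(\frac{m_\nu}{0.1\ {\rm eV}}\right),
\end{equation}
compared with $0.12\,ym_\nu$ from~\eqref{eq:old}. For the same reference
values, Eq.~\eqref{eq:Rmin} excludes radii below $0.31$~km for any $m_\phi>0$.
Table~\ref{tab} compares our results with those of~\cite{SX}. We do not claim
that the constants in~\eqref{eq:Rmin} and~\eqref{eq:Nmin} are optimal.

\begin{table}[h]
\caption{\label{tab}Limits on static clusters for one neutrino state.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & degenerate spheres, numerical~\cite{SX} & all static clusters, this work\\
\hline
minimal $S$ & $\approx70$ & between $52.52$ and $52.59$\\
maximal $p_F/m_\nu$ & $\approx0.9$ & unbounded, with mean below $2$\\
minimal $Ny^3$ at $S=10^4$ & $\approx0.2$ & $>0.052$\\
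minimal $Rym_\nu$ at $S=10^4$ & $\approx30$ & $>15.8$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Relic neutrinos}

Consider several states $i$ with masses $m_i$, diagonal couplings $y_i$ and
occupation numbers at most $f_i^{\max}$. Each state adds its own term to the
right side of~\eqref{eq:comb}, and~\eqref{eq:h} bounds each term separately. A
static cluster therefore requires
\begin{equation}
\sum_if_i^{\max}\,\frac{y_i^2m_i^2}{m_\phi^2}>52.52 .
\end{equation}
Standard relic neutrinos have $f\le1/2$, and collisionless evolution preserves
this bound~\cite{TG}. A single relic state thus needs $S>105$. In that
counting, no static cluster can form in the lower part of the range
$70\lesssim S\lesssim700$, for which virialization was proposed in~\cite{SX}.
If neutrinos and antineutrinos of one mass are both counted, the condition is
again $S>52.52$.

\subsection{Stability and range of validity}

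Like the threshold of~\cite{SX}, Eq.~\eqref{eq:main} concerns the existence of
static solutions. The bounds of Sec.~\ref{sec:bounds} apply in particular to
all stable static clusters. We have not shown that the shells are stable, or
that they form from the relic background.

Below $S_c$ they can at best be metastable. In the notation of
Sec.~\ref{sec:iso}, the total energy
${\cal E}=\int d^3x\int_pEf+(G+V)/2S$ obeys
\begin{equation}
{\cal E}-{\cal N}\ge\frac G{2S}+\int\left(\frac{u^2}{2S}-P_1\right)d^3x>0
\qquad(S\le S_c).
\end{equation}
Such a shell is heavier than its constituents at rest, and its fast neutrinos
are held by the centrifugal barrier.

At fixed $S$ the dimensionless solutions do not depend on $y$, while the
parameter $m_\phi/m_\nu=y/\sqrt S$ that controls the kinetic description is
tiny. The proof does not estimate how large $R$ must be. At a given $m_\phi$,
gravity may therefore limit the densities that can be reached.

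\section{Conclusions\label{sec:concl}}

We have examined which limits on neutrino clusters follow from the Yukawa force
and the Pauli principle alone.

\begin{itemize}
\item Static clusters are impossible for $S\le52.52$ and exist for every
$S\ge52.59$. The earlier thresholds, $70$ for finite spheres and $64.5$ for
uniform matter, describe only clusters with no neutrinos above the energy
$m_\nu$.

\item The neutrino mass does not set a maximal density. For every $S\ge52.59$
there are shells with arbitrarily dense and arbitrarily thick cores. Very dense
regions can hold only a small fraction of the neutrinos, since
$\langle p_F\rangle<2m_\nu$.

\item A minimal radius and a minimal number of neutrinos exist for every shape
and every distribution. They are bounded explicitly by~\eqref{eq:Rmin}
and~\eqref{eq:Nmin}.
\end{itemize}

The main open question is whether some of the shells are stable, in particular
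against non-spherical deformations.

\appendix

\section{Virial identities\label{app:vir}}

Multiply the Vlasov equation by $p_i$ and integrate over momenta. A momentum
cutoff can be removed because the particle number and the energy are finite.
The result is $\partial_j\int_pfp_ip_j/E=\tilde n\,\partial_iu$. The field part
of~\eqref{eq:T} has divergence
$(\nabla^2u-u)\,\partial_iu=-S\tilde n\,\partial_iu$. Hence
$\partial_jT_{ij}=0$.

We test this equation with $x_i\chi(\mathbf x/\Lambda)$, where $\chi$ is a
smooth cutoff equal to $1$ near the origin. Since $T_{ij}$ is integrable, the
limit $\Lambda\to\infty$ gives $\int T_{ii}\,d^3x=0$. This is the first
identity~\eqref{eq:vir}. The second follows on testing the field equation with
$u$. The product $u\tilde n$ is integrable because
$|u\tilde n|\le\int_p(1+E)f$.

The source $\tilde n$ has the sign of $1-u$. Testing the field equation with
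$\min(u,0)$, or with $\max(u-1,0)$, therefore gives a non-negative left side
and a non-positive right side. Both test functions must vanish, so
$0\le u\le1$. Finally, $G=0$ would imply $u=0$, then $P=0$ by~\eqref{eq:vir},
and so ${\cal N}=0$.

\section{Upper bound on $h$\label{app:h}}

Substitute $z=e^v$ and $\zeta=e^w$ in $J$. The integrand becomes
$e^{3v}(1-e^{2v})(1+e^{w+2v})^{-1/2}$ on $v<0$, and its logarithm is jointly
concave in $(v,w)$. Pr\'ekopa's theorem~\cite{Prekopa} states that integrating
a log-concave function over some of its variables gives a log-concave function.
Thus $\ln J$ is concave in $\ln\zeta$ and lies below its tangent at
$\zeta_0=c/4=0.64$:
\begin{equation}
J(ct)\le J(\zeta_0)\,(4t)^{-\gamma},\qquad
\gamma=-\frac{\zeta_0J'(\zeta_0)}{J(\zeta_0)} .
\end{equation}

In closed form $\zeta^{5/2}J=\zeta A_2-A_4$, where
$A_k=\int_0^{\sqrt\zeta}v^k(1+v^2)^{-1/2}dv$. The $\zeta$-derivative of this
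combination is $A_2$. Using $\sqrt{1.64}=1.280624847$ and
${\rm arsinh}\,0.8=0.732668256$, we have at $\zeta_0$
\begin{align}
A_2&=\tfrac12\left(0.8\sqrt{1.64}-{\rm arsinh}\,0.8\right)=0.14591581,\\
A_4&=\tfrac18\left(3\,{\rm arsinh}\,0.8-1.376\sqrt{1.64}\right)=0.05448312 .
\end{align}
Hence $\zeta_0A_2-A_4=0.03890300$, and
\begin{equation}
h(\tfrac14)=\frac{32\cdot0.32}{2\pi^2}\,(\zeta_0A_2-A_4)=0.0201815,\qquad
a\equiv\tfrac12-\gamma=\frac{\zeta_0A_2}{\zeta_0A_2-A_4}-2=0.40049 .
\end{equation}

In terms of $u=t/(1+t)$, the tangent bound reads
\begin{equation}
h(t)\le h(\tfrac14)\left(\frac u{0.2}\right)^{a}
\left(\frac{1-u}{0.8}\right)^{2-a}.
\end{equation}
The product of the two powers is largest at $u=a/2$. By $\ln z\le z-1$, its
logarithm there is at most $2(a/2-0.2)^2/0.16<10^{-6}$. This proves
$h<0.020182$, while $1.06/52.52=0.0201828$.

\section{Integrals for the tangential pressure\label{app:int}}

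Inserting~\eqref{eq:D0} into~\eqref{eq:Pt0} gives
$2\pi SP_t^0=\beta I_2+\beta^2I_3/3$, where
\begin{align}
I_2&=\int_{M^2}^1\frac{(1-\epsilon)\,d\epsilon}
{\epsilon^{3/2}\sqrt{\epsilon-M^2}}
=\frac{2\sqrt{1-M^2}}{M^2}-2\ln\frac{1+\sqrt{1-M^2}}{M},\\
I_3&=\int_{M^2}^1\frac{(1-\epsilon)^{3/2}\,d\epsilon}
{\epsilon^{3}\sqrt{\epsilon-M^2}}
=\int_1^{1/M^2}\frac{(w-1)^{3/2}\,dw}{\sqrt{1-M^2w}}
=\frac{3\pi}{8}\frac{(1-M^2)^2}{M^5}.
\end{align}
The second line uses $w=1/\epsilon$ and the beta function
$B(\frac52,\frac12)=3\pi/8$. At $M=4/5$ one finds $I_2=15/8-2\ln2$ and
$I_3/3=405\pi/8192$. The condition $SP_t^0<u^2/2$ at $u=1/5$ is then
Eq.~\eqref{eq:cond}.

\end{document}
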